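\documentclass[12pt, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sym}{S}
\DeclareMathOperator{\tub}{Tub}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\mol}{\mathscr{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}
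\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title[Borel localization for singular Riemannian foliations]{Borel localization for singular Riemannian foliations with constant Molino sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equivariant basic cohomology of a transversely compact, complete singular Riemannian foliation localizes to its space of closed leaves whenever the Molino sheaf is constant. This covers every singular Riemannian foliation of a compact, simply connected manifold. The closed leaves need not form a submanifold, and the Molino sheaf is not assumed to be smooth: we show that contraction with its sections always preserves smooth basic forms. As applications, we compute the basic Euler characteristic, and bound sums of basic Betti numbers from below, in terms of the space of closed leaves. We also reduce the strong Molino conjecture to infinitesimal foliations, and prove it for infinitesimally closed and for infinitesimally homogeneous foliations.
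\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a complete Riemannian foliation $\f$ are the orbits of a locally constant sheaf $\mol_\f$ of transverse Killing fields, the Molino sheaf \cite{molino}. When this sheaf is constant, as it is on a simply connected manifold, its global sections form an Abelian Lie algebra $\fa$. This algebra behaves much like a torus acting on the leaf space, and its fixed locus $M^\fa$ is the union of the closed leaves. For regular foliations, Goertsches and T\"oben \cite{goertsches} defined the equivariant basic cohomology $H_\fa(\f)$ and proved an analog of Borel's localization theorem for it. Lin and Sjamaar \cite{lin} treated more general transverse actions.

Caramello \cite[Theorem B]{caramello} extended the localization theorem to singular foliations under two additional hypotheses. The first is that $\f$ is \emph{Killing}, meaning that $\mol_\f$ is not only constant but also smooth. In general its sections are only known to be continuous at the singular leaves, and their smoothness is the open \emph{strong Molino conjecture} \cite[p.~215]{molino}. The second is that $\f$ is \emph{neat}, meaning that each component of $M^\fa$ lies in one stratum. This already fails for a linear flow on $\mathbb{S}^4$ (Example \ref{ex: sphere}). Recently Caramello and Ribeiro dos Santos \cite{polar} localized the basic Euler characteristic without neatness, for infinitesimally polar Killing foliations of compact manifolds.

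Here we remove both hypotheses. Smoothness of $\mol_\f$ was needed even to define $H_\fa(\f)$, so we begin by proving the consequence of the strong Molino conjecture that the definition requires.

\begin{thmx}\label{thmA}
Let $\f$ be a complete singular Riemannian foliation, $X$ a section of $\mol_\f$ on an open set $U$, and $\omega$ a smooth basic form on $U$. Then $\iota_X\omega$ is smooth.
\end{thmx}

This is contained in Theorem \ref{thm: contraction}. The key step is that a smooth homogeneous function which is polynomial along the horizontal lines of an infinitesimal foliation of codimension at least two is a polynomial (Lemma \ref{lem: polynomial}).

It follows that $H_\fa(\f)$ is defined, with the usual smooth basic forms, whenever $\mol_\f$ is constant. Although $M^\fa$ may be singular, there is a natural restriction homomorphism
$$i^*\colon H_\fa(\f)\longrightarrow \sym(\fa^*)\otimes H(M^\fa/\f),$$
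where $H(M^\fa/\f)$ is real singular cohomology. In the neat Killing case it is the map of \cite{caramello} (Remark \ref{rem: neat}). Our main result is the following.

\begin{thmx}\label{thmB}
Let $(M,\f)$ be a complete singular Riemannian foliation with constant Molino sheaf.
\begin{enumerate}[(i)]
\item If $\f$ is transversely compact, then $i^*$ becomes an isomorphism after localization at $\sym(\fa^*)\setminus\{0\}$.
\item With no compactness assumption, if $f\in\sym(\fa^*)$ vanishes on the isotropy algebra of every non-closed leaf, then $f^{m+1}$ annihilates the kernel and the cokernel of $i^*$, where $m=\dim M/\overline{\f}$.
\end{enumerate}
\end{thmx}

See Theorem \ref{thm: localization} and Corollary \ref{cor: borel}, which also treat subalgebras of $\fa$. Writing $b_j$ for Betti numbers, we deduce the next result (Theorem \ref{thm: betti}).

\begin{thmx}\label{thmC}
Let $(M,\f)$ be a transversely compact, complete singular Riemannian foliation with constant Molino sheaf, for instance any singular Riemannian foliation of a compact, simply connected manifold. Then
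$$\chi(\f)=\chi(M^\fa/\f)\qquad\text{and}\qquad \sum_{j\geq0}b_{k+2j}(M^\fa/\f)\leq\sum_{j\geq0}b_{k+2j}(\f)\quad\text{for all }k\geq0.$$
Moreover, $\dim H(M^\fa/\f)=\dim H(\f)$ if and only if $\f$ is equivariantly formal.
\end{thmx}

This contains \cite[Theorems D and E]{caramello} and the formula of \cite{polar} mentioned above. Both displayed conclusions can fail when $\pi_1(M)=\mathbb{Z}_2$, so the constancy of $\mol_\f$ cannot be dropped (Example \ref{ex: monodromy}).

Finally we turn to the strong Molino conjecture itself. It is known for orbit-like foliations, whose infinitesimal foliations are both closed and homogeneous \cite[Theorem A]{caramello}. It is also known for infinitesimally polar foliations \cite{polar}, whose infinitesimal foliations are again closed. We show that either property suffices. Here homogeneous means given by an isometric action.

\begin{thmx}\label{thmD}
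The Molino sheaf of a complete singular Riemannian foliation is smooth near every point whose infinitesimal foliation is closed or homogeneous. The strong Molino conjecture holds in general if and only if the Molino fields of every infinitesimal foliation are induced by linear Killing fields.
\end{thmx}

This is Corollary \ref{cor: molino}. We do not settle the remaining statement about infinitesimal foliations. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} do not depend on it.

\section{Molino's structural theory}

Throughout, $\f$ is a singular Riemannian foliation of a connected, complete Riemannian manifold $(M,\mathrm{g})$. A form $\omega$ is \emph{horizontal} if its contraction with every vector tangent to a leaf vanishes, and \emph{basic} if $\omega$ and $d\omega$ are horizontal. The smooth basic forms make up a complex $\Omega(\f)$, with cohomology $H(\f)$. A diffeomorphism is \emph{foliate} if it maps tangent spaces of leaves onto tangent spaces of leaves, and a vector field is foliate if its flow is. We call $\f$ \emph{transversely compact} if the space of leaf closures $M/\overline{\f}$ is compact.

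\subsection{Strata, homotheties and slices}

An \emph{infinitesimal foliation} is a singular Riemannian foliation of a Euclidean vector space having $\{0\}$ as a leaf. It is invariant under dilations. We use the following standard facts, for which see \cite[Chapter 6]{molino} and \cite[Section 2]{closure}.

\begin{enumerate}[(S1)]
\item The \emph{strata}, which are the components of the sets where the leaf dimension is constant, are submanifolds on which $\f$ is a regular Riemannian foliation. The regular stratum $M_\reg$ is open, dense and connected, and the others have codimension at least two. A leaf closure is a submanifold of a stratum, and all its leaves are dense in it. The distance to a saturated set is constant on each leaf closure, and the distance to a plaque is locally constant along nearby plaques.

\item Let $J$ be a stratum or a leaf closure. On a thin tube around a relatively compact open subset of $J$, the homotheties $h_\lambda(\exp^\perp v)=\exp^\perp(\lambda v)$ are foliate for $0<\lambda\leq1$, and the projection $h_0$ maps plaques into plaques. A leaf closure has such a tube $\tub_\varepsilon(J)$ around all of it (see \cite[Proposition 16]{slice} and \cite[Section 3.2]{caramello}).

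\item Let $p$ lie in the leaf $L$ and the stratum $\Sigma$. Near $p$, the foliation $\f$ is diffeomorphic to the product of a plaque with an infinitesimal foliation $\f_p$ of $\nu_pL$. In turn, $\f_p$ is the product of the foliation of $V_0=\nu_pL\cap T_p\Sigma$ by points with an infinitesimal foliation of $\nu_p\Sigma$ whose only point leaf is the origin.

\item On a geodesic that is perpendicular to the leaves and meets $M_\reg$, the singular points are isolated \cite[Section 4]{lytchak}.
\end{enumerate}

\begin{lemma}\label{lem: dense}
The following hold on open subsets of manifolds with singular Riemannian foliations.
\begin{enumerate}[(i)]
\item A diffeomorphism which is foliate at a dense set of points is foliate. In particular, this holds for a diffeomorphism which is a $\mathcal{C}^1$-limit of foliate ones.
\item The gradient of a smooth basic function is foliate.
\end{enumerate}
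\end{lemma}

\begin{proof}
Let $Y$ be a smooth vector field tangent to the leaves on a dense set. Near any point, $Y$ annihilates the squared distance to the plaque through that point, by (S1) and continuity. Its flow then preserves the plaque, so $Y$ is tangent to all leaves. The first claim of (i) follows by applying this to the images of leaf-tangent fields under the diffeomorphism and its inverse. A $\mathcal{C}^1$-limit of foliate diffeomorphisms is foliate at the regular points with regular image, and these are dense.

In (ii), the gradient is foliate on the regular stratum, where it is the horizontal lift of a gradient on each local quotient. The trajectories meeting a singular stratum fill a null set, because those strata have codimension at least two. Now use (i).
\end{proof}

\subsection{The Molino sheaf}

We need the following results of Molino and Salem \cite[Chapter 5, Lemma 6.5, Proposition 6.8 and Appendix D]{molino}. See also the summary in \cite[Section 3.1]{caramello}.

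\begin{enumerate}[(M1)]
\item Each stratum $\Sigma$ carries a locally constant sheaf $\mol_\Sigma$ of transverse Killing fields. On local quotients their flows are locally $\mathcal{C}^1$-limits of holonomy maps, and along a leaf $L$ their values span $T\overline{L}/TL$. In the bundle of transverse orthonormal frames, the closures of the lifted leaves are the fibers of a submersion onto a manifold. The tangent spaces of these fibers are spanned, modulo the lifted leaves, by the natural lifts of the sections of $\mol_\Sigma$.

\item The sheaf of $M_\reg$ extends to a locally constant sheaf $\mol_\f$ on $M$. A section $X$, which we call a \emph{Molino field}, has values $X_x\in T_xM/T_x\f$ and is locally represented by a continuous vector field. Restriction maps $\mol_\f|_\Sigma$ onto $\mol_\Sigma$ for each stratum $\Sigma$.
\end{enumerate}

By (M1), the sections of $\mol_\Sigma$ preserve every basic form and every transverse field defined on a saturated open subset of $\Sigma$. By (M2), the contraction $\iota_X\omega$ of a Molino field with a smooth horizontal form is a well defined continuous form. The sheaf $\mol_\f$ is \emph{smooth near $p$} if every Molino field at $p$ is represented, at the regular points, by a smooth foliate vector field defined on a full neighborhood of $p$.

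\section{A local model for Molino fields}

Let $J$ be the stratum or the leaf closure through $p\in M$. Put $V=\nu_pJ$ and $\g=\f_p|_V$. By (S3), $\g$ is an infinitesimal foliation, and $\f_p$ is its product with a foliation by points. The next statement is a local form of the models in \cite{slice,closure,models}. We include a proof, whose last step is the Jordan algebra argument of Mendes and Radeschi \cite{quadratic}.

\begin{proposition}[Product charts]\label{prop: chart}
There are a foliation chart $P\ni p$ of $J$, a ball $D\subset V$ around $0$, and an orthogonal trivialization $P\times V\cong\nu J|_P$, such that $\exp^\perp$ is a foliate diffeomorphism from $(P\times D,\f|_P\times\g)$ onto a neighborhood of $p$.
\end{proposition}

\begin{proof}
In the model (S3), $J$ is the product of a plaque with a submanifold of $V_0$. Straightening this submanifold gives a foliate diffeomorphism $\psi$ from a neighborhood of $P\times\{0\}$ in $P\times V$ into $M$, with $\psi(x,0)=x$. Transport $\f$ to $\nu J|_P$ by $\exp^\perp$ and extend it by dilations, using (S2). As $\lambda\to0$, the foliate maps $h_\lambda^{-1}\psi(x,\lambda v)$ converge smoothly to a vector bundle isomorphism $\psi_0\colon P\times V\to\nu J|_P$. It is foliate by Lemma \ref{lem: dense}.

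Write $|\psi_0(x,v)|^2=\langle G_xv,v\rangle$, with $G_x$ symmetric and positive definite. This function is basic, since for small $v$ it corresponds to the squared distance to $J$. So $G_x$ is constant along the plaques of $P$, and $\langle G_xv,v\rangle$ is $\g$-basic for each $x$. The inner product of the gradients of two basic functions is basic. Hence all the functions $\langle G_x^kv,v\rangle$ with $k\geq0$ are $\g$-basic, and so is $\langle(\log G_x)v,v\rangle$. The gradient flow of the latter is $G_x^{2t}$, so $G_x^{-1/2}$ preserves $\g$ by Lemma \ref{lem: dense}. The required trivialization is $(x,v)\mapsto\psi_0(x,G_x^{-1/2}v)$.
\end{proof}

We call $P\times D$ a \emph{product chart} along $J$, and take it small enough that $|v|$ is the distance to $J$. In it, $h_\lambda(x,v)=(x,\lambda v)$. For smooth Molino sheaves, the homothetic invariance in the next result is \cite[Proposition 5.4]{caramello}.

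\begin{proposition}\label{prop: model}
In a product chart, a Molino field has the form
$$X_{(x,v)}=Z(x)+K_x(v)\in (T_xP/T_x\f)\oplus(V/T_v\g),$$
where $Z=X|_P$ and $K_x(\lambda v)=\lambda K_x(v)$ for $\lambda>0$. Extended by homogeneity, $K_x$ is a transverse Killing field of $\g$ on $V_\reg$ for the Euclidean metric. It is tangent to the spheres around $0$, and depends only on the plaque of $x$.
\end{proposition}

\begin{proof}
Since $X$ is tangent to the leaf closures, it annihilates $|v|^2$. The $\mathrm{g}$-gradient of $|v|^2/2$ generates the homotheties, so it is tangent to the strata. On each local quotient of a stratum, $X$ is a Killing field preserving this function, and hence commutes with its gradient. Therefore $X$ is $h_\lambda$-invariant. This gives the homogeneity of the second component. It also shows that the first component is the same at $(x,v)$ and $(x,\lambda v)$. Letting $\lambda\to0$ in a continuous representative identifies it with $X_{(x,0)}$. On the regular part $X$ is a transverse field of a product foliation, so $K_x$ depends only on the plaque of $x$.

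It remains to show that $K_x$ is Killing. Let $\mathrm{g}^*$ be the dual metric, with blocks $\mathrm{g}^{PP}$, $\mathrm{g}^{PV}$ and $\mathrm{g}^{VV}$. At $(x,v)$, the blocks of $\lambda^2h_\lambda^*\mathrm{g}^*$ are
$$\lambda^2\mathrm{g}^{PP}(x,\lambda v),\qquad \lambda\,\mathrm{g}^{PV}(x,\lambda v),\qquad \mathrm{g}^{VV}(x,\lambda v).$$
As $\lambda\to0$, this tensor converges smoothly to the Euclidean dual metric of $V$, extended by zero. Restrict these tensors to the conormal bundle of the regular leaves, and pass to a local quotient $T_P\times T_V$, where $T_P$ and $T_V$ are local quotients of $P$ and $V_\reg$. The field $X$ preserves each of them, so it preserves their limit, which is the dual metric of the factor $T_V$. As $Z$ does not depend on $v$, this says that each $K_x$ is a Killing field of $T_V$.
\end{proof}

\section{Contraction with Molino fields}

\subsection{Polynomials along horizontal lines}

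For an infinitesimal foliation $(V,\g)$, consider the submanifold
$$\mathcal{H}=\{(v,w)\in V_\reg\times V\mid w\perp T_v\g,\ \ v\wedge w\neq0\}$$
of $V\times V$. The lines $t\mapsto v+tw$ with $(v,w)\in\mathcal{H}$ will be called \emph{admissible}. They miss the origin and are perpendicular to all the leaves they meet.

\begin{lemma}\label{lem: polynomial}
Suppose $\codim\g\geq2$. Let $u\in\mathcal{C}^\infty(V\setminus\{0\})$ be positively homogeneous of degree $d\in\mathbb{Z}$, and polynomial on each admissible line. Then $u$ is a polynomial. In particular, $u=0$ if $d<0$.
\end{lemma}

\begin{proof}
If $d<0$, then $u$ tends to zero at infinity, so it vanishes on every admissible line. Since $\codim\g\geq2$, each nonzero regular point lies on such a line, and so $u=0$.

Now let $d\geq0$. We show that $\nabla u$ is polynomial on each admissible line. By induction on $d$, the partial derivatives of $u$ are then polynomials, and so is $u$ because $V\setminus\{0\}$ is connected.

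The bound $|u(v)|\leq c|v|^d$ gives $\partial_t^{d+1}u(v+tw)=0$ on $\mathcal{H}\times\R$. Fix $(v,w)\in\mathcal{H}$, and put $E=T_{(v,w)}\mathcal{H}$ and $F(t)=\nabla u(v+tw)$. Differentiating along $\mathcal{H}$, we find that
\begin{equation}\label{eq: pairing}
\langle F(t),a+tb\rangle\ \text{ is a polynomial in $t$, for every }(a,b)\in E.
\end{equation}

We claim that, for $t\in\mathbb{C}\setminus\R$, the map $E_{\mathbb{C}}\to V_{\mathbb{C}}$ given by $(a,b)\mapsto a+tb$ is onto. Consider the symplectic form $\sigma((a,b),(a',b'))=\langle a,b'\rangle-\langle b,a'\rangle$, and extend all forms complex bilinearly. The space $E$ contains the tangent space of the normal bundle of the leaf through $v$, which is Lagrangian. Hence its $\sigma$-orthogonal $E^\sigma$ is isotropic. Suppose $z\in V_{\mathbb{C}}$ satisfies $\langle z,a+tb\rangle=0$ for all $(a,b)\in E$. Then $\zeta=(-tz,z)$ belongs to $(E^\sigma)_{\mathbb{C}}$, and so does $\bar\zeta$. Thus
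$$0=\sigma(\zeta,\bar\zeta)=(\bar t-t)\langle z,\bar z\rangle.$$
This forces $z=0$ and proves the claim.

Choosing a basis of $E$, write \eqref{eq: pairing} as a linear system $C(t)F(t)=q(t)$, where $C$ and $q$ have polynomial entries. By the claim, at each non-real $t$ some minor of $C$ of size $\dim V$ is nonzero. By Cramer's rule, $F$ agrees off a finite subset of $\R$ with a rational function that has no non-real poles. It has no real poles either, because $F$ is smooth on $\R$. So $F$ is a polynomial.
\end{proof}

The claim in this proof is a version of the classical fact that a submanifold of Euclidean space has only real focal distances.

\subsection{Smoothness of contractions}

\begin{theorem}\label{thm: contraction}
If $X$ is a Molino field and $\omega$ is a smooth horizontal form, both defined on an open set of $M$, then $\iota_X\omega$ is smooth.
\end{theorem}

\begin{proof}
We prove smoothness near a point $p$ by descending induction on the dimension of its leaf. There is nothing to prove if $p$ is regular. Otherwise, take a product chart $U=P\times D$ along the stratum of $p$, and write $X=Z+K$ as in Proposition \ref{prop: model}. Let $\tilde Z$ be a smooth representative of $Z$ on $P$.

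If $\codim\g=1$, the regular leaves of $\g$ are open in the spheres around $0$. Then $K_x=0$ on $V_\reg$, and $\iota_X\omega=\iota_{\tilde Z}\omega$ is smooth. So assume $\codim\g\geq2$.

The leaves through $U^*=P\times(D\setminus\{0\})$ have larger dimension than the leaf of $p$. By induction, $\iota_X$ maps smooth horizontal forms on $U^*$ to smooth forms on $U^*$. Both spaces are Fr\'echet for the $\mathcal{C}^\infty$ topology. The graph of $\iota_X$ is closed, because $\iota_X$ acts pointwise. Hence this map is continuous.

The family $h_\lambda^*\omega$ is smooth in $\lambda\in[0,1]$ and consists of horizontal forms. Its Taylor coefficients $\omega_j$ at $\lambda=0$ are therefore horizontal. They satisfy $h_\lambda^*\omega_j=\lambda^j\omega_j$, and their coefficients in the coordinates $(x,v)$ are polynomials in $v$ of degree at most $j$. For a large integer $\ell$, write
$$\omega=\omega_0+\dots+\omega_{\ell-1}+\theta .$$

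\emph{The homogeneous terms.} Since $\iota_X$ commutes with $h_\lambda^*$, each coefficient $u(x,v)$ of $\iota_X\omega_j$ extends smoothly to $P\times(V\setminus\{0\})$. It is positively homogeneous in $v$, of some integer degree at most $j$. Fix $x$ and an admissible line $\gamma$.

Near a regular point of $\gamma$, project $\gamma$ to a geodesic in a local quotient of $\g$. The flow of the Killing field $K_x$ moves this geodesic through geodesics. Lifting them horizontally, with smoothly varying initial points, gives a variation of $\gamma$ by straight lines. Its variation field has the form $a+tb$ and represents $K_x(\gamma(t))$. So $X$ is represented there by $(\tilde Z(x),a+tb)$, and $u(x,\gamma(t))$ is locally a polynomial of degree at most $j+1$.

Thus $\partial_t^{j+2}u(x,\gamma(t))$ vanishes at the regular points of $\gamma$. It is a smooth function of $t$, so it vanishes identically by (S4). By Lemma \ref{lem: polynomial}, $u(x,\cdot)$ is a polynomial of degree at most $j$. Its coefficients are fixed linear combinations of its values at finitely many nonzero points, so they are smooth in $x$. Hence $\iota_X\omega_j$ is smooth on $U$.

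\emph{The remainder.} By Taylor's theorem, the horizontal forms $\lambda^{-\ell}h_\lambda^*\theta$, for $0<\lambda\leq1$, are bounded in the $\mathcal{C}^\infty$ topology. By the continuity of $\iota_X$, the forms $\lambda^{-\ell}h_\lambda^*(\iota_X\theta)$ are bounded in the $\mathcal{C}^\infty$ topology of $U^*$. Evaluate them and their derivatives where $|v|$ has a fixed positive value. It follows that the derivatives of order at most $s$ of the coefficients of $\iota_X\theta$ are $O(|v|^{\ell-\dim M-s})$, locally uniformly in $x$. So $\iota_X\theta$ is of class $\mathcal{C}^s$ on $U$ when $\ell\geq\dim M+s+2$.

As $\ell$ is arbitrary, $\iota_X\omega$ is smooth.
\end{proof}

\section{Borel type localization}

In this section and the next, $\mol_\f$ is constant and $\fa=\mol_\f(M)$.

\subsection{Equivariant basic cohomology}

By (M1), the elements of $\fa$ commute on every stratum. Let $U$ be a saturated open set, $X\in\fa$ and $\omega\in\Omega(\f|_U)$. On $U\cap M_\reg$, the form $\iota_X\omega$ is basic and $d\iota_X\omega+\iota_Xd\omega=0$, again by (M1). By Theorem \ref{thm: contraction} and density, both statements hold on $U$. So for every subalgebra $\fh\subset\fa$ we have the Cartan complex
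$$C_\fh(\f|_U)=\sym(\fh^*)\otimes\Omega(\f|_U),\qquad (d_\fh\omega)(X)=d(\omega(X))-\iota_X(\omega(X)),$$
in which $\fh^*$ has degree two. Its cohomology is $H_\fh(\f|_U)$. For Killing foliations this is the definition of \cite{goertsches,caramello}.

Let $\fa_x=\{X\in\fa\mid X_x=0\}$. On a leaf closure $\overline{L}$, the zero set of $X\in\fa$ is closed and saturated, so it is empty or all of $\overline{L}$. Hence $\fa_x$ has a constant value $\fa_L$ on $\overline{L}$, and $\fa/\fa_L$ trivializes the normal bundle of $\f|_{\overline{L}}$ by commuting transverse fields. In particular, $L$ is closed if and only if $\fa_L=\fa$. Since basic functions on $\overline{L}$ are constant, we also get
\begin{equation}\label{eq: closure}
\Omega(\f|_{\overline{L}})=\Lambda(\fa/\fa_L)^*,\qquad d=0.
\end{equation}

\begin{lemma}\label{lem: isotropy}
Every $p\in M$ has a neighborhood in which only finitely many isotropy algebras occur, all of them contained in $\fa_p$. In particular, $M^\fa$ is closed.
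\end{lemma}

\begin{proof}
In a product chart along the leaf closure of $p$, Proposition \ref{prop: model} gives $\fa_{(x,v)}\subset\fa_{(x,0)}=\fa_p$.

For finiteness we use descending induction on the leaf dimension, and a product chart along the stratum of $p$. On the local quotient of $P$, the algebra $\fa_p$ acts by commuting Killing fields vanishing at the image of $p$. In exponential coordinates these are commuting skew-symmetric matrices. So the isotropy algebras in $P$ near $p$ are intersections of kernels of finitely many weights. Off $P$, isotropy is invariant under homotheties. After shrinking $P$, every isotropy algebra there already occurs on a compact set $\overline{P}\times\{|v|=\varepsilon\}$. This set consists of points with leaves of larger dimension, to which the induction hypothesis applies.
\end{proof}

\subsection{Sheaves on the space of leaf closures}

We now follow the sheaf-theoretic method used for compact transformation groups by Borel \cite{borel} and Quillen \cite{quillen}. For the sheaf theory see \cite[Chapter II]{godement}.

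The distance between leaf closures makes $B=M/\overline{\f}$ a locally compact, separable metric space. Its small balls are the images of the tubes $\tub_\varepsilon(\overline{L})$. The projection $\pi\colon M\to B$ is Lipschitz, and covering dimension is bounded by Hausdorff dimension, so $m=\dim B\leq\dim M$.

The assignment $O\mapsto C_\fh(\f|_{\pi^{-1}(O)})$ is a complex of sheaves $\mathcal{A}_\fh$ on $B$. Bump functions of the squared distance to leaf closures give smooth basic partitions of unity. Therefore every sheaf of modules over the smooth basic functions is fine, and so has no higher cohomology. For a closed set $Y\subset B$ we define
$$H_\fh(Y)=H\big(\Gamma(Y,\mathcal{A}_\fh|_Y)\big).$$
This is the cohomology of germs of equivariant basic forms on saturated neighborhoods of $\pi^{-1}(Y)$. It equals the hypercohomology of $\mathcal{A}_\fh|_Y$, and $H_\fh(B)=H_\fh(\f)$.

\begin{lemma}\label{lem: stalk}
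As an $\sym(\fh^*)$-algebra, the cohomology of the stalk of $\mathcal{A}_\fh$ at $\overline{L}$ is
$$\sym\big((\fh\cap\fa_L)^*\big)\otimes\Lambda\big(\fa/(\fh+\fa_L)\big)^*.$$
\end{lemma}

\begin{proof}
Let $U$ be a thin tube around $\overline{L}$. The homotheties give a foliate deformation retraction of $U$ onto $\overline{L}$. By homotopy invariance of ordinary basic cohomology \cite[Corollary 2.5]{caramello}, the restriction $\Omega(\f|_U)\to\Omega(\f|_{\overline{L}})$ is a quasi-isomorphism. It commutes with each $\iota_X$, because contraction is pointwise and $X$ is tangent to $\overline{L}$. Filter the Cartan complexes by polynomial degree. The filtrations are finite in each total degree, and restriction is an isomorphism on the first pages of their spectral sequences. So it is a quasi-isomorphism of Cartan complexes.

By \eqref{eq: closure}, the target is the Koszul complex $\sym(\fh^*)\otimes\Lambda(\fa/\fa_L)^*$ of the restriction map $(\fa/\fa_L)^*\to\fh^*$. The image of this map is the annihilator of $\fh\cap\fa_L$, and its kernel is $(\fa/(\fh+\fa_L))^*$. The formula follows.
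\end{proof}

Let $B^\fa=M^\fa/\f$. It is a closed subset of $B$, by Lemma \ref{lem: isotropy}.

\begin{proposition}\label{prop: fixed}
There is a natural isomorphism $H_\fh(B^\fa)\cong\sym(\fh^*)\otimes H(B^\fa)$ of graded $\sym(\fh^*)$-algebras.
\end{proposition}

\begin{proof}
Regard $\sym(\fh^*)$ as a constant sheaf of graded algebras on $B^\fa$, with zero differential. By Lemma \ref{lem: stalk} with $\fa_L=\fa$, its inclusion in $\mathcal{A}_\fh|_{B^\fa}$ is a quasi-isomorphism. Taking hypercohomology gives the statement for sheaf cohomology. The homotheties around a closed leaf preserve $M^\fa$, by Proposition \ref{prop: model}, so small balls in $B^\fa$ are contractible. Hence the sheaf cohomology of $B^\fa$ is its singular cohomology.
\end{proof}

We define $i^*\colon H_\fh(\f)\to\sym(\fh^*)\otimes H(B^\fa)$ as restriction to $B^\fa$ followed by this isomorphism.

\begin{remark}\label{rem: neat}
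For a neat Killing foliation, $M^\fa$ is a union of submanifolds, whose basic forms give a fine resolution of the constant sheaf on $B^\fa$. Pulling germs of forms back to $M^\fa$ commutes with the inclusion of the constants $\sym(\fh^*)$. So $H(B^\fa)=H(\f|_{M^\fa})$, and $i^*$ is the usual pullback.
\end{remark}

\subsection{The localization theorem}

\begin{theorem}\label{thm: localization}
Let $\f$ be a complete singular Riemannian foliation with constant Molino sheaf, $\fh\subset\fa$ a subalgebra and $Y\subset B$ a closed set. Suppose $f\in\sym(\fh^*)$ vanishes on $\fh\cap\fa_L$ whenever $\overline{L}\notin Y$. Then $f^{m+1}$ annihilates the kernel and the cokernel of the restriction $H_\fh(\f)\to H_\fh(Y)$.
\end{theorem}

\begin{proof}
Let $\mathcal{K}$ be the extension by zero of $\mathcal{A}_\fh|_{B\setminus Y}$. Its terms are modules over the smooth basic functions, so they are fine. Writing $R=H(\Gamma(B,\mathcal{K}))$, we get an exact sequence
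$$\cdots\longrightarrow R^k\longrightarrow H^k_\fh(\f)\longrightarrow H^k_\fh(Y)\longrightarrow R^{k+1}\longrightarrow\cdots$$
and a first quadrant spectral sequence
$$E_2^{r,s}=H^r\big(B,\mathscr{H}^s(\mathcal{K})\big)\ \Longrightarrow\ R^{r+s}.$$
Both are compatible with multiplication by $\sym(\fh^*)$.

The cohomology sheaves $\mathscr{H}^s(\mathcal{K})$ have zero stalks on $Y$, and their other stalks are given by Lemma \ref{lem: stalk}. Each homogeneous component of $f$ vanishes on the relevant subspaces $\fh\cap\fa_L$. It therefore acts as zero on these sheaves, and hence on $E_2$ and $E_\infty$. So $f\cdot F^rR\subset F^{r+1}R$ for the associated filtration. Sheaf cohomology on $B$ vanishes in degrees above $m$, which gives $F^{m+1}R=0$. Thus $f^{m+1}R=0$, and the exact sequence completes the proof.
\end{proof}

Taking $\fh=\fa$ and $Y=B^\fa$ gives Theorem \ref{thmB}(ii). Part (i) is the following.

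\begin{corollary}[Borel localization]\label{cor: borel}
If $\f$ is also transversely compact, then the kernel of $i^*\colon H_\fa(\f)\to\sym(\fa^*)\otimes H(B^\fa)$ is the torsion submodule, and the cokernel is a torsion module. Hence $i^*$ becomes an isomorphism after localization at $\sym(\fa^*)\setminus\{0\}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem: isotropy} and the compactness of $B$, there are finitely many proper isotropy algebras. For each of them choose a nonzero linear form vanishing on it, and let $f$ be the product of these forms. By Theorem \ref{thm: localization}, the kernel and the cokernel are torsion. The target is free, so the kernel contains all torsion elements.
\end{proof}

\begin{remark}
If there are no closed leaves, the condition in Theorem \ref{thmB}(ii) is also necessary for localization. Indeed, if $f\cdot1=0$ in $H_\fa(\f)$, then $f$ vanishes on every $\fa_L$ by Lemma \ref{lem: stalk}. So in this case $H_\fa(\f)$ is torsion exactly when the union of the isotropy algebras is not Zariski dense in $\fa$.
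\end{remark}

\section{Applications of the localization theorem}

A transversely compact, complete singular Riemannian foliation has finite dimensional basic cohomology \cite[Theorem C]{caramello}. Its Betti numbers $b_j(\f)$ and Euler characteristic $\chi(\f)$ are therefore defined. We call $\f$ \emph{equivariantly formal} if $H_\fa(\f)\cong\sym(\fa^*)\otimes H(\f)$ as modules. The algebra in the next proof is the classical one for torus actions (see \cite{allday}).

\begin{theorem}\label{thm: betti}
Let $\f$ be transversely compact, with constant Molino sheaf. Then $\chi(\f)=\chi(B^\fa)$, and
$$\sum_{j\geq0}b_{k+2j}(B^\fa)\leq\sum_{j\geq0}b_{k+2j}(\f)$$
for every $k\geq0$. In particular $\dim H(B^\fa)\leq\dim H(\f)$, with equality if and only if $\f$ is equivariantly formal.
\end{theorem}

\begin{proof}
If $\fa=0$, then $H(\f)\cong H(B^\fa)$ by Proposition \ref{prop: fixed}. Otherwise, choose a line $\fh\subset\fa$ contained in none of the finitely many proper isotropy algebras. Write $\sym(\fh^*)=\R[u]$ and $A=H_\fh(\f)$. By Theorem \ref{thm: localization} with $f=u$, the map $i^*\colon A\to\R[u]\otimes H(B^\fa)$ has torsion kernel and cokernel.

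Multiplication by $u$ is injective on $C_\fh(\f)$, with cokernel $\Omega(\f)$. This gives exact sequences
\begin{equation}\label{eq: gysin}
0\longrightarrow(A/uA)^j\longrightarrow H^j(\f)\longrightarrow\ker\big(u\colon A^{j-1}\to A^{j+1}\big)\longrightarrow0 .
\end{equation}
So $A$ has a system of homogeneous generators with at most $b_j(\f)$ elements in each degree $j$. Compose $i^*$ with the projection onto $\R[u]\otimes\bigoplus_{j\geq0}H^{k+2j}(B^\fa)$. The composite has torsion cokernel, and it kills all generators except those of degrees $k,k+2,\dots$. Comparing ranks gives the inequality.

Next, decompose $A$ into finitely many graded cyclic modules. By \eqref{eq: gysin}, a free summand generated in degree $a$ contributes one dimension to $H^a(\f)$. A summand $\R[u]/(u^s)$ generated in degree $a$ contributes one dimension in each of the degrees $a$ and $a+2s-1$, and these cancel in $\chi(\f)$. Thus $\chi(\f)$ is the rank of $A^{\mathrm{even}}$ minus the rank of $A^{\mathrm{odd}}$, which is $\chi(B^\fa)$.

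For the equality case we argue as in \cite[Section 6]{caramello}. By Corollary \ref{cor: borel}, $H_\fa(\f)$ has rank $\dim H(B^\fa)$, so formality implies equality. Conversely, the filtration by polynomial degree gives a spectral sequence of finitely generated modules, with $E_1=\sym(\fa^*)\otimes H(\f)$. The modules $E_\infty$ and $H_\fa(\f)$ are finitely generated and have the same Poincar\'e series, hence the same rank. A first nonzero differential would take values in a free module, and so would lower the rank. If equality holds, the sequence therefore collapses, and lifts of a basis of $H(\f)$ form a basis of $H_\fa(\f)$.
\end{proof}

\begin{example}\label{ex: sphere}
For irrational $\alpha$, let $\f_\alpha$ be the foliation of $\mathbb{S}^3$ given by the flow $(e^{\mathrm{i}t}z_1,e^{\mathrm{i}\alpha t}z_2)$. It has two closed leaves. Its basic cohomology is spanned by $1$ and the transverse volume class, of degree two.

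Let $\f$ be given by the same flow on $\mathbb{S}^4\subset\mathbb{C}^2\times\R$ (compare \cite[Example 5.10]{caramello}). It is neither neat nor infinitesimally polar. The locus $M^\fa$ consists of two $2$-spheres meeting at the poles, so $M^\fa/\f$ is a circle. By Mayer--Vietoris, $b_0(\f)=b_3(\f)=1$ and the other basic Betti numbers vanish. Both Euler characteristics are zero, and Theorem \ref{thm: betti} shows that $\f$ is equivariantly formal.
\end{example}

\begin{example}[Constancy of the Molino sheaf is needed]\label{ex: monodromy}
Foliate $\mathbb{S}^3\times\mathbb{S}^2$ by the products $L\times\mathbb{S}^2$, for $L\in\f_\alpha$. The free isometric involution $(z_1,z_2,y)\mapsto(\bar z_1,\bar z_2,-y)$ is foliate, so we get a Riemannian foliation $\f$ of a compact manifold with fundamental group $\mathbb{Z}_2$. Conjugation preserves the orientation of $\mathbb{S}^3$ and reverses the flow, so it changes the sign of the transverse volume class. Hence $\chi(\f)=\dim H(\f)=1$, although $\f$ has exactly two closed leaves.
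\end{example}

\section{The strong Molino conjecture}

We no longer assume that $\mol_\f$ is constant. For an infinitesimal foliation $(V,\g)$, let $N<\mathrm{O}(V)$ be the group of foliate orthogonal maps, and $\fn$ its Lie algebra. The group $N$ is compact by Lemma \ref{lem: dense}. The sheaf $\mol_\g$ is constant, because $V$ is simply connected. We call it \emph{linear} if each of its sections is represented on $V_\reg$ by an element of $\fn$.

Linearity is not affected by taking the product with the point foliation of a Euclidean space $V'$. Indeed, the Molino fields of the product have no $V'$-component. A skew-symmetric map representing one of them takes values in $V$, and so vanishes on $V'$.

The proof below uses frames normal to a leaf closure, as is done for linearized foliations in \cite{models,linear}.

\begin{theorem}\label{thm: smooth}
Let $\f$ be a complete singular Riemannian foliation and $p\in M$. If $\mol_{\f_p}$ is linear, then $\mol_\f$ is smooth near $p$.
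\end{theorem}

\begin{proof}
Let $J$ be the leaf closure through $p$, and take a product chart $P\times D$ along $J$. By the observation above, $\mol_\g$ is linear. Let $X=Z+K$ be a Molino field in this chart. We first show that each $K_x$ is represented by an element of $\fn$.

Let $\hat V$ be the bundle of transverse orthonormal frames of $\g$ over $V_\reg$. Let $\kappa\colon\hat V\to W$ be the submersion in (M1), whose fibers are the closures of the lifted leaves. The compact group $N$ acts smoothly on $\hat V$, and hence on $W$.

Cover $J$ by product charts. By (S2), each of them remains foliate when extended to the full radius of a fixed tube $\tub_\varepsilon(J)$. The isometry type of the foliated normal space $\nu_xJ$ is constant in each chart, and $J$ is connected. So we may use the same model $(V,\g)$ in all charts. The transition maps then have the form $(x,v)\mapsto(x,a(x)v)$, with $a(x)\in N$.

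Over the regular part of the tube, the summand $V/T_v\g$ of the normal bundle of $\f$ is therefore independent of the chart, and so is its Euclidean metric. The formula
$$\Phi(x,e)=N\cdot\kappa(e)\in W/N$$
defines a continuous map on the bundle of orthonormal frames of this summand. The holonomy of $\f$ preserves the summand, its metric and $\Phi$, because it does so within each chart. The tube is saturated and $W/N$ is Hausdorff, so by (M1) the flow of $X$ also preserves $\Phi$.

On a local quotient $T_P\times T_V$, this flow has the form $(x,s)\mapsto(\varphi_t(x),k_t(x,s))$, with $\partial_tk_t(x,\cdot)|_{t=0}=K_x$. Fix $x$ and an orthonormal frame $e$ of $T_V$. The curve $\kappa(\partial_sk_t(e))$ stays in one orbit of $N$, which is an embedded submanifold of $W$. Hence $d\kappa$ maps the natural lift of $K_x$ at $e$ to a vector tangent to that orbit. By (M1) for $\g$, this lift agrees at $e$ with the lift of $A+Y$, for some $A\in\fn$ and some Molino field $Y$ of $\g$. A transverse Killing field on the connected manifold $V_\reg$ is determined by its lift at one frame, so $K_x=A+Y$. By linearity of $\mol_\g$, the field $K_x$ lies in the finite dimensional space $\bar\fn$ of transverse fields induced by $\fn$.

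The map $x\mapsto K_x\in\bar\fn$ is smooth, since elements of $\bar\fn$ are determined by their values at finitely many regular points. Composing it with a linear right inverse of $\fn\to\bar\fn$ gives a smooth map $x\mapsto A_x\in\fn$ that is constant on plaques. If $\tilde Z$ is a foliate representative of $Z$ on $P$, then $\tilde Z(x)+A_xv$ is a smooth foliate representative of $X$.
\end{proof}

\begin{corollary}\label{cor: molino}
If $\f_p$ is closed or homogeneous, then $\mol_\f$ is smooth near $p$. The strong Molino conjecture is true if and only if every infinitesimal foliation has linear Molino sheaf.
\end{corollary}

\begin{proof}
If $\f_p$ is closed, its Molino sheaf is zero. If it is given by a connected subgroup $H$ of the orthogonal group, its Molino fields are induced by the Lie algebra of $\overline{H}$ \cite[Example 3.2]{caramello}, and $\overline{H}\subset N$. In both cases Theorem \ref{thm: smooth} applies. That theorem also gives the ``if'' part of the second statement.

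Conversely, suppose a Molino field of an infinitesimal foliation has a smooth foliate representative $Y$ near the origin. Since $Y$ annihilates $|v|^2$, we have $Y(0)=0$, and $A=dY_0$ is skew-symmetric. By Proposition \ref{prop: model} with $J=\{0\}$, each field $\lambda^{-1}Y(\lambda v)$ is again a representative. So their limit $A$ represents the Molino field on $V_\reg$. The flow of $A$ is a limit of foliate flows, hence $A\in\fn$ by Lemma \ref{lem: dense}.
\end{proof}

\end{document}
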